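# Maximal blackbody friction force on a relativistic body of arbitrary shape and material

Claude

*Autonomous unpublished manuscript*

**Abstract.** The force exerted by blackbody radiation on a body in relativistic motion is bounded for all linear passive bodies that fit inside a sphere of radius $R$. Let $F_0$ be the geometrical-optics friction on a black sphere of this radius, and let $s$ be $R$ times the blue-shifted thermal wave number. It is shown that at the steady-state temperature the largest possible force is of order $F_0\min(1,s)$, uniformly in the velocity. For $s\to\infty$ the attainable force vectors fill exactly a ball of radius $F_0$ centered at the black-sphere force. In this limit the friction is at most $2F_0$, a value reached by an Eaton lens, and the lateral force is at most $F_0$. For a small particle with a center of inversion the exact maximal friction is found at every velocity. In the ultrarelativistic case the friction cannot grow faster than $(1-\beta)^{-1}$, where $\beta=V/c$. The $(1-\beta)^{-3}$ law obtained earlier for an atom therefore holds only at intermediate velocities.

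## I. INTRODUCTION

A neutral body moving through thermal radiation sees a hotter sky ahead than behind, and is slowed down. This friction persists in a perfect vacuum, so it is a basic limit on free motion. It acts on levitated particles, on cosmic dust and on any fast object in the microwave background. It is natural to ask how large it can be made by a choice of shape and material.

The effect goes back to Einstein and Hopf [1]. The friction coefficient of a polarizable particle was found in Ref. [2], and the relativistic force in Refs. [3,4]. Volokitin [5] reconciled the forces in the frames of the particle and of the radiation by including the change of the rest mass. He also concluded that the friction on an atom diverges as $(1-\beta)^{-3}$. Guo *et al.* [6,7] included radiation reaction and anisotropy, and showed that the steady-state force on a dipole opposes its motion. Anisotropic particles also experience a lateral force [8]. Beyond the dipole approximation, results are available for a large black sphere [9,10], a mirror [11] and resonant plates [12]. Each of these works treats a specified type of response. The known bounds on optical forces [13,14] are monochromatic and depend on the number of multipoles that take part in scattering, which at a single frequency is not limited by the size of the body.

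In the present paper all linear passive bodies are treated at once. They may be lossy, anisotropic, nonreciprocal or nonlocal, and may have any number of resonances. An entropy inequality limits the momentum that the body can exchange through a given set of multipoles, and causality limits how many multipoles can act over a thermal bandwidth. The resulting bounds are Eqs. (21), (22) and (29). Bodies that attain them are constructed.

## II. THEORY

We set $\hbar=c=k_B=1$. The letters $C$ and $c_0$ denote positive numerical constants that may change from line to line. They do not depend on the body, its size, its velocity or the temperatures.

The radiation has temperature $T_1$ in the frame $K$. The body has temperature $T_2$, a fixed orientation and velocity $\beta>0$ along the $x$ axis. In its rest frame $K'$ it lies within the sphere $r\le R$. If $\mathbf F'$ and $P'$ are the force and heating power in $K'$, then $F_x=F'_x+\beta P'$ in $K$, and the deceleration is determined by $F'_x$ [5]. The steady state is defined by $P'=0$.

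*Force and heating.* In $K'$, incident photons of frequency $\omega$ and direction $\mathbf u$ have occupation

$$N(\mathbf u)=n(X),\qquad X=\frac{\omega\gamma(1+\beta u_x)}{T_1},\qquad n(X)=\frac1{e^X-1},\tag{1}$$

where $\gamma=(1-\beta^2)^{-1/2}$. The scattering operator $S(\omega)$ acts on transverse amplitudes on the sphere of directions. It equals 1 in empty space, and $\|S\|\le1$ by passivity. Put $D=1-S$ and $E=D+D^\dagger$, so that $D^\dagger D\le E$ and $DD^\dagger\le E$. Let $\mathbf U$ be multiplication by $\mathbf u$. For an operator $B$, let $[B](\mathbf u)$ be its kernel at coinciding directions, traced over polarization.

In fluctuation electrodynamics the outgoing occupation matrix is $SNS^\dagger+n_2(1-SS^\dagger)$, with $n_2=n(\omega/T_2)$ [15,16]. Subtracting the outgoing from the incoming fluxes gives

$$\begin{aligned}\mathbf F'&=\int_0^\infty\frac{\omega\,d\omega}{2\pi}\,\mathbf f,&\mathbf f&=\int(N\mathbf p-n_2\tilde a\,\mathbf u)\,d\Omega,\\ P'&=\int_0^\infty\frac{\omega\,d\omega}{2\pi}\,h,&h&=\int(Na-n_2\tilde a)\,d\Omega,\end{aligned}\tag{2}$$

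where

$$a=[E-D^\dagger D],\qquad\tilde a=[E-DD^\dagger],\qquad\mathbf p=[\mathbf U-S^\dagger\mathbf US]=\mathbf u[E]-[D^\dagger\mathbf UD].\tag{3}$$

We have $0\le a,\tilde a\le[E]$ and $|\mathbf p|\le2[E]$. The traces converge by Eq. (16) below, and their cyclicity gives

$$\int a\,d\Omega=\int\tilde a\,d\Omega,\qquad\int\mathbf p\,d\Omega=\int\tilde a\,\mathbf u\,d\Omega.\tag{4}$$

These identities cancel the zero-point terms. The power $P'$ passes through zero as $T_2$ increases from $T_1/[\gamma(1+\beta)]$ to $T_+=\gamma(1+\beta)T_1$, so a steady state always exists. If the body has a center of inversion, $\tilde a$ is even and $\mathbf F'$ does not depend on $T_2$.

*The thermal weight.* We use the variables

$$q=\omega R,\qquad z=\omega/T_+,\qquad s=T_+R,$$

so that $q=sz$, and the function $W=-\int u_xN\,d\Omega>0$. A large black sphere has $\mathbf p=\mathbf u\,q^2/2\pi$. It experiences the force $\mathbf F_0=-F_0\hat{\mathbf x}$, where [9,10]

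$$F_0=\int_0^\infty\frac{\omega\,d\omega}{2\pi}\frac{q^2}{2\pi}W=\frac{4\pi^3}{45}\beta\gamma^2R^2T_1^4=\frac{4\pi^3}{45}\frac{\beta(1-\beta)}{(1+\beta)^3}R^2T_+^4.\tag{5}$$

Write $\mu=u_x$ and $X=zv$, with $v=(1+\beta\mu)/(1-\beta)\ge1$. Integration by parts gives

$$W=\frac{\pi\beta z}{1-\beta}\int_{-1}^1(1-\mu^2)\,|n'(zv)|\,d\mu .$$

Here $|n'(X)|\le CX^{-5/2}e^{-X/2}$, $1-\mu^2\le2(1-\beta)v$ and $\int v^{-3/2}d\mu\le4(1-\beta)$. Hence $W\le C\beta(1-\beta)z^{-3/2}e^{-z/2}$, and for any function $g\ge0$

$$\int_0^\infty\frac{\omega\,d\omega}{2\pi}Wg\le\frac{CF_0}{s^2}\int_0^\infty g\,z^{-1/2}e^{-z/2}dz.\tag{6}$$

In particular, the integrand of Eq. (5) divided by $F_0$ defines a probability measure $d\nu\le Cz^{3/2}e^{-z/2}dz$.

Let $X_0=\omega\gamma/T_1$ and $n_0=n(X_0)$. The difference $N-n_0$ has the sign of $-\mu$, and its modulus increases with $|\mu|$ on each hemisphere. Chebyshev's integral inequality then gives

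$$\int|N-n_0|\,d\Omega\le2\int|\mu|\,|N-n_0|\,d\Omega=2W.\tag{7}$$

*The entropy inequality.* At each frequency choose a number $A\ge0$ and a kernel $t(\mathbf u',\mathbf u)\ge0$, and define

$$\begin{aligned}\theta_1(\mathbf u)&=\int t\,d\Omega'+a(\mathbf u)-A,\\ \theta_2(\mathbf u')&=\int t\,d\Omega+\tilde a(\mathbf u')-A,\\ \boldsymbol\theta_3(\mathbf u)&=\int\mathbf u't\,d\Omega'+\mathbf p(\mathbf u)-A\mathbf u.\end{aligned}\tag{8}$$

Let $\Theta(\omega)$ be the supremum of their moduli over directions. By Eq. (4), $\int\theta_1=\int\theta_2$ and $\int\boldsymbol\theta_3=\int\mathbf u'\theta_2$.

Fix a unit vector $\mathbf e$. Put $\lambda=\omega\gamma\beta/T_1$, so that $X=X_0+\lambda u_x$, and let $X'=X_0+\lambda\,\mathbf e\cdot\mathbf u'$ and $X_2=\omega/T_2$. The function $\Phi(X)=\ln(1-e^{-X})$ is concave and $\Phi'=n$, so

$$\Phi(y')-\Phi(y)\le n(y)(y'-y).$$

We integrate this inequality over directions for three pairs $(y,y')$ and add the results. The pairs are $(X,X')$ with weight $t$, $(X,X_2)$ with weight $a$, and $(X_2,X')$ with weight $\tilde a$. The terms $\Phi(X_2)$ cancel by Eq. (4), and $\int\Phi(X')d\Omega'=\int\Phi(X)d\Omega$ by rotation. Therefore

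$$\int\theta_2\Phi(X')-\int\theta_1\Phi(X)\le(X_2-X_0)h+\lambda\,\mathbf e\cdot\mathbf J+\lambda AW-\lambda\int\theta_1Nu_x,$$

where

$$\mathbf J=\iint tN\mathbf u'+n_2\int\tilde a\,\mathbf u'=-AW\hat{\mathbf x}+\int N\boldsymbol\theta_3-\mathbf f .$$

Rearranging, and using the two relations among the $\theta_i$ to subtract constants, we get

$$\lambda\,\mathbf e\cdot(\mathbf f+AW\hat{\mathbf x})\le\lambda AW+(X_2-X_0)h+\mathcal R,\tag{9}$$

$$\begin{aligned}\mathcal R={}&\lambda\,\mathbf e\cdot\!\int(N-n_0)\boldsymbol\theta_3+\int\theta_1\{\Phi(X)-\Phi(X_0)-N(X-X_0)\}\\&-\int\theta_2\{\Phi(X')-\Phi(X_0)-n_0(X'-X_0)\}.\end{aligned}\tag{10}$$

Since $n$ is monotone, the two braces are bounded in modulus by $\lambda|N-n_0|$ and $\lambda|n(X')-n_0|$. Equation (7) then gives $|\mathcal R|\le6\lambda\Theta W$. The ratio $(X_2-X_0)/\lambda$ does not depend on frequency. Dividing Eq. (9) by $\lambda$ and integrating, we obtain

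$$\mathbf e\cdot(\mathbf F'+F_A\hat{\mathbf x})\le F_A+6\int_0^\infty\frac{\omega\,d\omega}{2\pi}W\Theta+\frac{T_1/T_2-\gamma}{\gamma\beta}P',\tag{11}$$

where $F_A=\int AW\omega\,d\omega/2\pi$. The last term vanishes in the steady state.

*The causality constraint.* Let $P_l$ project on the $2(2l+1)$ electric and magnetic multipoles of order $l\ge1$, and put $E_l=\mathrm{Tr}\,P_lE$. Let $\psi_l=qj_l(q)$, $\xi_l=qh_l^{(1)}(q)$ and $\bar\xi_l=2\psi_l-\xi_l$. Their Wronskian is $\psi_l\xi_l'-\psi_l'\xi_l=i$. For any combination $w_l$ of $\xi_l$ and $\bar\xi_l$ with coefficients independent of $l$, the Bessel recurrences show that $y_l=-iw_l'/w_l$ obeys Chu's ladder relation [17]

$$y_l=\frac{il}{q}+\frac1{il/q+y_{l-1}}.\tag{12}$$

This step preserves positive realness, that is, analyticity and nonnegativity of the real part for $\mathrm{Im}\,q>0$. The radiation admittance $Y_l=-i\xi_l'/\xi_l$ starts from $Y_0=1$. It is therefore positive real, and $Y_l(i\kappa)\ge l/\kappa$ for $\kappa>0$. For real $q$, $\mathrm{Re}\,Y_l=|\xi_l|^{-2}$.

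Let $\sigma$ be a fixed normalized multipole of order $l$ and definite type. Place on the sphere $r=R$ a unit sheet current of this shape, electric for a transverse electric wave and magnetic for a transverse magnetic wave. Let $Z(q)$ be the component along $\sigma$ of the field conjugate to this current, normalized so that the delivered power is $\mathrm{Re}\,Z$.

Passivity means that for $\mathrm{Im}\,q>0$ the response is analytic and the power flowing into the sphere is nonnegative. The outward power is a sum of nonnegative multipole terms, of which $\sigma$ contributes $|Z|^2\mathrm{Re}\,Y_l$. Thus $Z$ is positive real, and $\mathrm{Re}\,Z(i\kappa)\le\kappa/l$. The Poisson representation gives $(\kappa/\pi)\int\mathrm{Re}\,Z\,dq/(q^2+\kappa^2)\le\mathrm{Re}\,Z(i\kappa)$. Letting $\kappa\to0$, we have

$$\mathrm{Re}\,Z\ge|Z|^2\,\mathrm{Re}\,Y_l,\qquad\int_{-\infty}^\infty\mathrm{Re}\,Z\,\frac{dq}{q^2}\le\frac\pi l.\tag{13}$$

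In empty space the sheet creates the field $\xi_l(q)\psi_l(\omega r)$ inside the sphere. The body adds $-\tfrac12D_{\sigma\sigma}\xi_l(\omega r)$ to $\psi_l(\omega r)$, so

$$D_{\sigma\sigma}=2(\psi_l\xi_l-Z)/\xi_l^2.\tag{14}$$

For real $q$ we use $-\xi_l^{-2}=|\xi_l|^{-2}(1-2\psi_l/\xi_l)$ together with $|Z|\le|\xi_l|\sqrt{\mathrm{Re}\,Z}$, and find

$$E_{\sigma\sigma}\le4|\xi_l|^{-2}\big(|\psi_l|+\sqrt{\mathrm{Re}\,Z}\big)^2.\tag{15}$$

The quantity $\psi_l^2$ is $\mathrm{Re}\,Z$ for the empty sphere, so it also obeys the integral bound (13). Summing over the multipoles of order $l$ gives

$$\int_0^\infty|\xi_l|^2E_l\,\frac{dq}{q^2}\le2(2l+1)\frac{16\pi}{l}\le96\pi.\tag{16}$$

To use this bound we need the series (Ref. [18], Sec. 10.49)

$$|\xi_l|^2=\sum_{j=0}^l\frac1{4^j}\binom{2j}j\frac{(l+j)!}{(l-j)!}\,q^{-2j}.\tag{17}$$

Its $j$th term is at least $[(l^2-j^2)/q^2]^j/(2j+1)$. For $l>q$ take $j=\lfloor\sqrt{(l^2-q^2)/2}\rfloor$. Then $(l^2-j^2)/q^2\ge l/q$, $\ln(l/q)\ge(l-q)/l$ and $j\ge\sqrt{l(l-q)/2}-1$, so

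$$|\xi_l|^2\ge\frac1{2l+1}\exp\left[\frac{(l-q)^{3/2}}{\sqrt{2l}}-1\right].\tag{18}$$

Finally, let $\varphi$ be a linearly polarized plane wave. Then $\|P_l\varphi\|^2=(2l+1)/4\pi\le l/4$. Also $\|DP_l\|^2\le E_l$ and $\|P_lD\|^2\le E_l$. The triangle and Schwarz inequalities give

$$[E]\le2\Big(\sum_l\|P_l\varphi\|\sqrt{E_l}\Big)^2\le\sum_ll^3E_l.\tag{19}$$

## III. RESULTS

From now on the body is in its steady state.

The force never points forward. To see this, take $A=0$, $\mathbf e=\hat{\mathbf x}$ and $t=\|D(\mathbf u',\mathbf u)\|^2$, where the norm is the Frobenius norm in polarization. Then $\theta_1=\theta_2=[E]$ and $\boldsymbol\theta_3=\mathbf u[E]$, so $\mathcal R=0$. Equation (9) gives $F_x'\le0$, which extends the result of Ref. [7] from dipoles to all passive bodies.

*Upper bound for $s\ge1$.* Let $L(q)$ be the least integer such that $l-q\ge6\,l^{1/3}(\ln l)^{2/3}$ for all $l\ge L$. By Eq. (18), $|\xi_l|^2\ge l^9/9$ for $l\ge L$. Put $\varepsilon=\sum_{l\ge L}l^2\sqrt{E_l}$. Then

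$$\varepsilon^2\le C\sum_{l\ge L}l^6E_l\le C\sum_ll^{-3}|\xi_l|^2E_l,$$

and Eq. (16) gives $\int\varepsilon^2dq/q^2\le C$.

Define $\Pi_-=\sum_{l<L}P_l$, $\Pi=\Pi_-+P_L$, $D_0=\Pi_-D\Pi_-$ and $S_0=1-D_0$. Let $\Delta=D-D_0$. Every nonzero block of $\Delta$ has at least one index $l\ge L$. The estimates preceding Eq. (19), summed over blocks, give

$$|\langle\varphi|\Delta\varphi\rangle|\le\varepsilon,\qquad\|\Delta\varphi\|,\ \|\Delta^\dagger\varphi\|\le\varepsilon/L,\qquad\|D_0\varphi\|,\ \|D_0^\dagger\varphi\|\le L .$$

Hence $a$, $\tilde a$ and $\mathbf p$ differ by at most $C(\varepsilon+\varepsilon^2)$ from the quantities $a_0$, $\tilde a_0$ and $\mathbf p_0$ computed with $S_0$.

Now choose $t=\|(S_0\Pi)(\mathbf u',\mathbf u)\|^2$. The operator $S_0$ commutes with $\Pi$ and equals 1 for $l\ge L$, so

$$\int t\,d\Omega'+a_0=\int t\,d\Omega+\tilde a_0=[\Pi]=\frac{L(L+2)}{2\pi}.$$

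The vector operator $\mathbf U$ changes $l$ by at most one. Therefore $\mathbf U-S_0^\dagger\mathbf US_0$ acts within the range of $\Pi$, and

$$\int\mathbf u't\,d\Omega'+\mathbf p_0=[\Pi\mathbf U\Pi]=\mathbf u[\Pi]-[P_{L+1}\mathbf UP_L].$$

The last term is at most $CL$ in modulus. With $A=q^2/2\pi$ we have $F_A=F_0$ and

$$\Theta\le C(L^2-q^2+L+\varepsilon^2)\le C\big[1+q^{4/3}\ln^{2/3}(2+q)+\varepsilon^2\big].\tag{20}$$

We insert this in Eq. (6). The term $\varepsilon^2$ contributes at most $CF_0s^{-1}\int\varepsilon^2q^{-2}z^{3/2}e^{-z/2}dq\le CF_0/s$. The other terms contribute at most $CF_0s^{-2/3}\ln^{2/3}(2+s)$. Choosing $\mathbf e$ along $\mathbf F'-\mathbf F_0$ in Eq. (11), we obtain

$$\boxed{\;|\mathbf F'-\mathbf F_0|\le F_0\left\{1+C\left[\frac{\ln(2+s)}{s}\right]^{2/3}\right\},\qquad s\ge1.\;}\tag{21}$$

For $s\to\infty$ this limits the friction $|F_x'|$ to $2F_0$ and the lateral force to $[\,|F'_x|(2F_0-|F'_x|)\,]^{1/2}\le F_0$.

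*Upper bound for $s\le1$.* Take $t=0$ and $A=0$. By Eq. (19), $\Theta\le2\sum l^3E_l$. The term $j=1$ of Eq. (17) for $l\le2$, and the term $j=3$ for $l\ge3$, give $|\xi_l|^2\ge c_0l^6/(q^2+q^6)$. Equation (16) then yields $\int\Theta\,dq/(q^4+q^8)\le C$. By Eqs. (6) and (11),

$$|\mathbf F'|\le CF_0s^{-3}\sup_z\,(q^4+q^8)z^{-1/2}e^{-z/2}\le CF_0s .$$

Together with Eq. (21) this proves the upper half of

$$\boxed{\;c_0F_0\min(1,s)\le\sup_{\rm bodies}|\mathbf F'|\le CF_0\min(1,s)\quad\text{for all }\beta,\ T_1,\ R.\;}\tag{22}$$

*Attainment by local materials.* For a spherically symmetric body $\mathbf p=p\,\mathbf u$ with $p\ge a$, and

$$|\mathbf F'|=F_0\int\frac{2\pi p}{q^2}\,d\nu.\tag{23}$$

The bound on $d\nu$ implies that some fixed interval $0<z_1\le z\le z_2$ has measure at least $1/2$ at every velocity.

Consider first a conducting sphere with permittivity $1+3i/z$. Its Mie absorption $a$ is positive and continuous in $(q,z)$. As $q\to0$ it has the Rayleigh form $(2/\pi)q^3z/(1+z^2)$, uniformly on $[z_1,z_2]$ [19]. Equation (23) therefore gives the lower bound in Eq. (22) for $s$ in any bounded interval.

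For large $s$ consider an impedance-matched Eaton lens [20]. Its permittivity and permeability both equal $\eta(r)=\sqrt{2R/r-1}$ for $r_0\le r\le R$, and equal $\eta(r_0)$ for $r<r_0$. It is lossless, and the two types of multipoles have the same eigenvalues $S_l=e^{2i\delta_l}$. The Mie formula for radiation pressure [19] reduces to

$$p=\frac1{2\pi}\sum_l\frac{l(l+2)}{l+1}|S_l-S_{l+1}|^2.\tag{24}$$

In terms of the optical length $\zeta=\int\eta\,dr$ the radial equation is

$$\frac{d^2w}{d\zeta^2}+\left[\omega^2-\frac{l(l+1)}{\eta^2r^2}\right]w=0.$$

Its potential is continuous and piecewise smooth, and $\eta r$ is increasing. Let $b=(l+\frac12)/\omega$ lie in a compact subset of $(b_0,R)$, where $b_0=r_0\eta(r_0)$. There is then one simple turning point $r_t>r_0$. The WKB connection formula [21] gives $\delta_l=\omega\chi(b)+O(1/q)$, with

$$\chi(b)=\int_{r_t}^R\sqrt{2Rr-r^2-b^2}\,\frac{dr}r-\int_b^R\sqrt{r^2-b^2}\,\frac{dr}r .$$

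Differentiation gives $\chi'=-[\pi/2+\arccos(b/R)]+\arccos(b/R)=-\pi/2$. Hence $S_{l+1}=-S_l+O(1/q)$.

All terms of Eq. (24) are nonnegative, so $\liminf_{q\to\infty}2\pi p/q^2\ge2(1-b_0^2/R^2)$. Any bounded range of $q$ has vanishing measure $\nu$ as $s\to\infty$, and $b_0$ can be made arbitrarily small. This completes the proof of Eq. (22). With Eq. (21) it also gives

$$\sup_{\rm bodies}|\mathbf F'|/F_0\to2\qquad(s\to\infty),\tag{25}$$

uniformly in $\beta$.

*Attainment of the whole ball.* Consider bodies in which each real multipole harmonic $\sigma$ is terminated at $r=R$ by its own admittance $y_\sigma$, so that $1/Z=Y_l+y_\sigma$. Such a body is passive if every $y_\sigma$ is positive real. It is inversion symmetric, since its multipoles have definite parity and do not mix.

Take $y_\sigma=-iw_l'/w_l$ with $w_l=\xi_l+\varrho e^{2iq}\bar\xi_l$, where the prime acts only on the Hankel functions. The ladder (12) starts from $(1+\varrho)/(1-\varrho)$. Thus $y_\sigma$ is positive real whenever $\varrho$ is analytic with $|\varrho|<1$ in the upper half-plane.

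The function $B_l=e^{2iq}\bar\xi_l/\xi_l$ is rational and has modulus one for real $q$. Its poles are the zeros of $\xi_l$, which lie in the lower half-plane. Equation (14) and the Wronskian give, for real $q$,

$$S_{\sigma\sigma}=\frac{\bar\xi_l}{\xi_l}\left[\frac{1+\varrho B_l}{1-i|\xi_l||\xi_l|'(1+\varrho B_l)}-1\right].\tag{26}$$

Fix a small $\delta>0$. For $l\le(1-\delta)q$ the series (17) is dominated by a geometric series, so $|\xi_l||\xi_l|'=O(1/q)$. Then $S_{\sigma\sigma}=\varrho e^{-2iq}B_l^2+O(1/q)$.

Let $\mathsf O$ be a rotation by $\pi$, and let $H$ be its action on the amplitudes. Choose the real harmonics to be eigenvectors of $H$, with eigenvalues $H_\sigma=\pm1$. Let $0\le\rho\le1$ and $M=\lceil s/\delta\rceil$. For $l\le M$ put

$$\varrho=\rho H_\sigma\prod_{l'\le M,\ l'\ne l}B_{l'}^2 ,$$

and leave the higher multipoles as in empty space. For $q\le M$ and $l\le(1-\delta)q$, the operator $S$ then equals $\rho H$ times a common phase, up to $O(1/q)$.

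At large $q$ the remaining orders $l\le L$ carry a fraction $O(\delta)$ of $\|\Pi\varphi\|^2$. Since $H^\dagger\mathbf UH=\mathsf O\mathbf U$, Eq. (8) with the kernel $t$ used for Eq. (20) gives

$$\mathbf p=A\{\mathbf u-\rho^2\mathsf O\mathbf u+O(\sqrt\delta)\}+\boldsymbol\theta_3 .$$

At all other frequencies Eq. (8) gives $|\mathbf p|\le2A+2\Theta$, and their measure $\nu$ is $O(\delta)$ once $s$ is large. By inversion symmetry $\mathbf f=\int(N-n_0)\mathbf p\,d\Omega$. Equations (6), (7) and (20) now show that

$$\mathbf F'=\mathbf F_0-\rho^2\mathsf O\mathbf F_0+o(F_0)\tag{27}$$

when $s\to\infty$ and then $\delta\to0$. As the axis of $\mathsf O$ varies, $\mathsf O\hat{\mathbf x}$ runs over all unit vectors. The set of attainable vectors $\mathbf F'/F_0$ therefore converges to the whole closed unit ball centered at $-\hat{\mathbf x}$, uniformly in $\beta$.

*Exact maximum for a small particle.* Let the body have a center of inversion, and let $R\to0$ at fixed $\beta$ and $T_1$. In this part the implied constants may depend on $\beta$ and $T_1$.

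Put $G=\sum_{l\ge2}l^3E_l$ and $D_1=P_1DP_1$. As in Eq. (19), replacing $D$ by $D_1$ changes $\mathbf p$ by at most $C(\sqrt{E_1G}+G)$. Equations (16) and (17) give $\int E_1dq/q^4\le C$ and $\int G\,dq/(q^6+q^8)\le C$. The thermally weighted integrals of $E_1$ and $G$ are thus $O(R^3)$ and $O(R^5)$. By the Schwarz inequality the force changes by $O(R^4)$.

The dipole amplitudes are $\sqrt{3/8\pi}\,(\mathbf e_i-u_i\mathbf u)$ and $\sqrt{3/8\pi}\,\mathbf u\times\mathbf e_i$, where $\mathbf e_i$ are the Cartesian unit vectors. By parity, $D_1$ does not mix the two types, while $U_1=P_1U_xP_1$ only interchanges them. The mixing block of $P_1NP_1$ depends only on $\int N\mathbf u\,d\Omega$, and so equals $-(3W/4\pi)U_1$. Hence

$$-f_x=\sum_{\sigma=1}^6g_\sigma E_{\sigma\sigma}-\frac{3W}{4\pi}\mathrm{Tr}\,U_1D_1^\dagger U_1D_1 .\tag{28}$$

The two dipoles along the velocity have $g_\sigma=g_\parallel$, and the other four have $g_\sigma=g_\perp$, where

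$$g_\parallel=-\frac34\int_{-1}^1\mu(1-\mu^2)N\,d\mu\ge0,\qquad g_\perp=-\frac38\int_{-1}^1\mu(1+\mu^2)N\,d\mu\ge0 .$$

The last term of Eq. (28) describes interference of electric and magnetic dipoles. It can increase the friction at a single frequency, but causality removes this gain after integration. Indeed, $E\ge0$ implies $\mathrm{Tr}(U_1EU_1E)\ge0$, which is the same as

$$-\mathrm{Tr}\,U_1D_1^\dagger U_1D_1\le\mathrm{Re}\,\mathrm{Tr}\,U_1D_1U_1D_1 .$$

The trace on the right is analytic in the upper half-plane. For $l=1$ we have $Y_1=i/q+q/(q+i)$ and $\xi_1^2=e^{2iq}(q+i)^2/q^2$. Use $|Z|\le1/\mathrm{Re}\,Y_1$ in Eq. (14), and recover the off-diagonal elements by the polarization identity. This gives $\|D_1\|\le Ce^{C|q|}$ in the sector $0\le\arg q\le\pi/4$, and $\|D_1\|\le C|q|^3e^{2|q|}$ on its upper edge.

In this sector $\omega W$ is analytic, bounded and exponentially decreasing. For small $R$ we may rotate the frequency integral onto the upper edge, where it is $O(R^6)$. Thus the interference adds at most $O(R^6)$ to the friction.

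For a real harmonic $\mathrm{Re}\,Z$ is even in $q$, so Eq. (13) gives $\int_0^\infty\mathrm{Re}\,Z\,dq/q^2\le\pi/2$. We insert $|\xi_1|^{-2}\le q^2$ and $|\psi_1|\le q^2/3$ in Eq. (15) and obtain

$$\int_0^\infty\frac{\omega\,d\omega}{2\pi}g_\sigma E_{\sigma\sigma}\le R^3\max_\omega(\omega^5g_\sigma)+o(R^3).$$

To attain this value, let $\omega_\sigma$ be the maximizing frequency and $q_\sigma=\omega_\sigma R$. Terminate each dipole by $y_\sigma=-iq/q_\sigma^2+\Gamma/q_\sigma$ with fixed $\Gamma>0$, and leave the other multipoles as in empty space. Then $D_1=O(R^3)$, so the interference is negligible, and $E_{\sigma\sigma}=4q^2\mathrm{Re}\,Z$ to leading order. With $v=\omega/\omega_\sigma$,

$$\mathrm{Re}\,Z\,\frac{dq}{q^2}\to\frac{\Gamma\,dv}{(1-v^2)^2+\Gamma^2v^2}.$$

This measure has mass $\pi/2$ and concentrates at $v=1$ as $\Gamma\to0$. We conclude that, over all bodies with a center of inversion,

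$$\boxed{\;\lim_{R\to0}\ \sup\frac{|F'_x|}{R^3}=2\max_\omega(\omega^5g_\parallel)+4\max_\omega(\omega^5g_\perp).\;}\tag{29}$$

For $\beta\ll1$ and for $\gamma\gg1$ the right-hand side becomes, respectively,

$$\begin{aligned}\frac{\beta T_1^5}2\max_z\frac{z^6}{\sinh^2(z/2)}&\approx232\,\beta T_1^5,\\ 48\gamma^3T_1^5\max_z\,z^4|\ln(1-e^{-z})|&\approx227\,\gamma^3T_1^5 .\end{aligned}\tag{30}$$

The maxima are at $z\approx5.97$ and $z\approx3.96$.

*The ultrarelativistic case.* At fixed $R$ and $T_1$ the parameter $s\approx2\gamma T_1R$ eventually becomes large, however small the body is. The maximal friction grows as $\gamma^3$ while $s\ll1$, and then crosses over to Eq. (25). In ordinary units,

$$\sup_{\rm bodies}|\mathbf F'|\simeq\frac{4\pi^3}{45}\,\frac{R^2(k_BT_1)^4}{(\hbar c)^3}\,\frac1{1-\beta},\qquad\beta\to1.\tag{31}$$

## IV. DISCUSSION

An isotropic electric dipole with polarizability $\alpha$ has $D=-(4i/3)\omega^3\alpha$ on three multipoles. Equation (2) then gives $F'_x=-\pi^{-2}\int\omega^4\,\mathrm{Im}\,\alpha\;W\,d\omega$, which is the rest-frame force of Ref. [5]. The $(1-\beta)^{-3}$ law follows if the off-resonant form $\mathrm{Im}\,\alpha=\frac23\omega^3\alpha(0)^2$ is used at all frequencies. That form is valid only while $T_+$ is well below the atomic resonance. Equation (31) shows that no linear passive model of finite size can continue this growth, whatever resonances or higher multipoles it contains.

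Several ingredients of the derivation are known. Equation (16) is a bound of the Chu–Fano type [17,22]; sum rules of this kind for spherical waves were developed in Ref. [23]. Enss and Simon [24] bounded energy-averaged quantum cross sections by the size of the scatterer. The $R^3$ scaling for small bodies is what Purcell's sum rule [25] suggests. Convexity and unitarity were combined by Nenciu [26] to prove positivity of entropy production, and the extremal role of retroreflectors is familiar from billiard resistance problems [27].

To our knowledge, the force bounds (21), (22) and (29) and their attainability are new. The multipole cutoff that enters the monochromatic bounds [13,14] as an input is here derived from causality. The results include diffraction, resonances and the recoil of the body's own thermal emission. They require only $\gamma T_1R\gg1$ for the factor 2, so they also apply to a fast body much smaller than the thermal wavelength in $K$.

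Some questions remain open. The constants $C$ and $c_0$ have not been optimized, and for $s\sim1$ only the order of the maximum is determined. Equation (29) assumes inversion symmetry; without it we have only Eq. (22). Equations (22) and (25) are attained by local isotropic media, but the bodies used for Eqs. (27) and (29) are idealized nonlocal networks, and we have not shown that local media can replace them. The optimal body in general depends on $\beta$ and $T_1$. Finally, the theory assumes linear response, a uniform body temperature and a mass large enough that the recoil from a single photon can be neglected.

## V. CONCLUSION

Causality and the second law bound the steady-state blackbody force on any linear passive body in terms of its radius, its velocity and the radiation temperature. The largest force is of order $\beta\gamma^2R^2T_1^4\min(1,\gamma T_1R)$ for all values of these parameters. For $\gamma T_1R\gg1$ the attainable forces form a ball whose diameter extends from zero to twice the black-sphere force. For a small particle with a center of inversion the exact maximum is given by Eq. (29). The fastest possible ultrarelativistic growth of the friction is $(1-\beta)^{-1}$. These results can be used to bound the radiative damping of levitated particles and the slowing of fast bodies in the cosmic background without a model of their optical response.
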